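\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\reals{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{{\varepsilon}}
\def\tr{\operatorname{tr}}
\def\conv{\operatorname{conv}}
\def\Pr{{\bf Pr}}
\def\tO{\widetilde{O}}
\def\cL{{\cal L}}
\def\cT{{\cal T}}

\begin{document}

\title{How to Find a Point in the Convex Hull, and Learn a Halfspace,\\ Privately with Fewer than $d^{2.5}$ Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two basic geometric tasks under approximate differential privacy, for inputs on a grid of resolution $1/X$ in $\reals^d$: finding a point in the convex hull of the input, and learning a halfspace. Both can be solved from a number of samples that depends on $X$ only through $\log^* X$. Since 2019 (for the first task) and 2020 (for the second), the best dependence on the dimension in such a bound has been $d^{2.5}$.

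We lower the exponent for both tasks. Up to logarithmic factors and a factor of $2^{O(\log^* X)}$, we show that $d^2$ points suffice for finding a point in the convex hull, indeed a point of Tukey depth $\Omega(n/d)$, and that $d^{7/4}$ examples suffice for properly learning a halfspace. For the first result we construct a list of $e^{\tO(d)}$ candidates that contains a deep point, and continues to contain that same point when $\tO(d)$ inputs are changed. For the second we fix $d^{1/4}$ coordinates at a time, and restore feasibility between blocks by a pruning step whose total privacy cost does not grow with the number of times it is applied. Our algorithms are not efficient, and the bounds remain above the known lower bounds, which are linear in $d$.
\end{abstract}

\section{Introduction}

Geometric data often describes people, with one point or one constraint per person. An algorithm that summarizes such data should not reveal much about any one of them. The accepted way to formalize this requirement is the following.

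\begin{definition}[Dwork et al.~\cite{DMNS06}]
A database is a sequence of $n$ entries. The \emph{distance} between two databases is the number of positions in which they differ. A randomized algorithm $A$ is \emph{$(\eps,\delta)$-differentially private} if
$\Pr[A(S)\in {\cal E}]\le e^{\eps}\,\Pr[A(S')\in {\cal E}]+\delta$
for all databases $S,S'$ at distance $1$ and all events ${\cal E}$.
\end{definition}

Under this requirement even very simple geometric questions need a lot of data, and some cannot be answered at all unless the input comes from a finite set~\cite{BNSV15}. We study two of them. Throughout, $G=\{0,\frac1X,\ldots,1\}^d$ and $X\ge2$.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
{\bf Private interior point.} Given $n$ points of $G$, privately output a point of their convex hull. How large must $n$ be?

\smallskip
{\bf Private linear feasibility.} Given a feasible system of $n$ constraints $a\cdot z\ge c$ in $z\in\reals^d$, with integer coefficients in $[-X,X]$, privately output a point $z$. How many constraints must it violate?
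}}
\medskip

A solution to the second problem yields a private learner for halfspaces over $G$, and learning halfspaces was also the original motivation for the first~\cite{BMNS19}. The dependence on $X$ is known to be extremely mild in both problems, so the main open issue is the dependence on $d$.

We write $\tO(\cdot)$ to hide factors polylogarithmic in $d$, $n$, $1/\eps$, $1/\delta$, and the inverses of the accuracy and confidence parameters $\alpha,\beta$. It never hides a factor of $\log X$. We assume $0<\eps,\delta,\alpha,\beta\le 1/2$.

\subsection{Previous Work}

In one dimension the sample complexity of the interior point problem is $\log^* X$, up to lower-order factors and the dependence on $\eps$ and $\delta$~\cite{BNSV15,CLNSS23}. In $d$ dimensions, Beimel et al.~\cite{BMNS19} solved it with $\tO(d^{2.5})\cdot2^{O(\log^*X)}$ points, by maximizing the Tukey depth one coordinate at a time. Their exponent has three sources: the maximum depth may be only $n/(d+1)$, depth is lost in each of $d$ steps, and composing the steps costs $\sqrt d$. They also proved a lower bound of $\Omega(d+\log^*X)$. Kaplan, Sharir and Stemmer~\cite{KSS20} reduced the running time to $O(n^d)$, for $n=\Omega(d^4\log X)$, and Kaplan et al.~\cite{KMMST24} achieved polynomial time for $n$ polynomial in $d$ and $\log X$. Nissim, Tsfadia and Yan~\cite{NTY25} obtained a bound of roughly $d^{5.5}\log^*X$. The recent framework of Afzali, Ashtiani and Smith~\cite{AAS26} generalizes the result of~\cite{BMNS19}, again with exponent $2.5$.

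For halfspaces, the exponential mechanism~\cite{MT07} needs $O(d^2\log X)$ examples at constant accuracy and privacy. Kaplan, Mansour, Stemmer and Tsfadia~\cite{KMST20} obtained $\tO(d^{2.5})\cdot2^{O(\log^*X)}$ by optimizing a convexified version of the number of satisfied constraints. Here the convexification costs a factor of $d$. Karni and Tsfadia~\cite{KT26} avoid it by restoring realizability after each coordinate, using the relabeling procedure of~\cite{BNS15}. This gives the best published bound, roughly $\min\{d^{2.5}\log^*X,\ d^{2.5}+d^{1.5}2^{\log^*X}\}$. They ask to close the polynomial gap in $d$ between this and the lower bound of $\Omega(d\log^*X)$ for proper learners~\cite{BNSV15}.

\subsection{Our Constructions}

\begin{theorem}\label{thm:hull}
For $n\ge \tO(d^2/\eps)\cdot 2^{O(\log^*X)}$ there is an $(\eps,\delta)$-differentially private algorithm that, given $n$ points of $G$, always returns a point of Tukey depth $\Omega(n/d)$. In particular, its output lies in the convex hull of the input.
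\end{theorem}

\begin{theorem}\label{thm:lp}
There is an $(\eps,\delta)$-differentially private algorithm for linear feasibility that, on a feasible system, violates at most $\tO(d^{7/4}/\eps)\cdot2^{O(\log^*X)}$ constraints with probability at least $1-\beta$. Consequently, halfspaces over $G$ have an $(\eps,\delta)$-differentially private proper $(\alpha,\beta)$-PAC learner, in the realizable setting, that uses
$\tO\big(d^{7/4}/(\alpha\eps)\big)\cdot2^{O(\log^*X)}$
examples.
\end{theorem}

The dependence on $d$ in Theorem~\ref{thm:lp} is smaller even than that of the exponential mechanism. The two proofs are independent. Neither reaches a bound linear in $d$, and we make no claim about running time.

\medskip
\noindent{\bf The interior point.}
We lift the points to vectors and weight them so that every vector has leverage score $O(d/n)$, in the spirit of the Forster transform~\cite{Barthe98,Forster02} and of the reweighting in~\cite{CLMMPS15}. The sum of the rescaled vectors is then deep in their cone, and so is a small copy of the inertia ellipsoid around it. Any $d+1$ well-chosen input vectors describe this ellipsoid up to a polynomial factor, provided that we also know its $d+1$ scales. The difficulty is that the scales are arbitrary real numbers, and changing one input can change all of them.

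We therefore adjust the weights, one scale at a time, until each scale is close to a ``round'' number that can be recovered from every nearby database. Each adjustment pushes the ellipsoid outwards in one direction. Since the pushes act in different directions, their costs do not add up. To replay a push on a nearby database it suffices to name one input vector, and we show that there are always many vectors that can play this role. The result is a short list of candidates with a stable member, from which one can select privately in a single step.

\medskip
\noindent{\bf Linear feasibility.}
We interpolate between~\cite{KMST20} and~\cite{KT26}. If only $b$ coordinates are fixed at a time, convexification costs a factor of $b+1$ rather than $d+1$. Between blocks we restore feasibility by discarding $\tO(d)$ constraints. We show that all these pruning steps together cost about as much privacy as one of them, because a constraint affects a step only to the extent that it risks being discarded in it. This way of charging goes back to the private set cover algorithm of Gupta et al.~\cite{GLMRT10}. In total we lose about $(d/b)(d+b^2\sqrt d)$ constraints, and we take $b\approx d^{1/4}$.

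\section{Preliminaries}

Logarithms are natural unless a base is shown.

\subsection{Composition and one-dimensional optimization}

We use advanced composition~\cite[Theorem 3.20]{DR14}: an adaptive sequence of $k$ mechanisms, each $(\eps_1,\delta_1)$-differentially private, is $\big(\eps_1\sqrt{2k\log(1/\delta')}+k\eps_1(e^{\eps_1}-1),\,k\delta_1+\delta'\big)$-differentially private for every $\delta'>0$. The pair of neighboring inputs may be chosen adaptively for each mechanism.

A quality function $Q(S,t)$ has \emph{sensitivity} $1$ if changing one entry of $S$ changes it by at most $1$. It is \emph{quasi-concave} if its superlevel sets in $t$ are intervals.

\begin{theorem}[Beimel, Nissim and Stemmer~\cite{BNS13}]\label{thm:rec}
For a set $Y\subset\reals$ of size at most $N$ there are $\Delta=2^{O(\log^*N)}\eps^{-1}\log\frac1{\beta\delta}$ and an algorithm {\sc RecConcave} with the following properties. For every $Q$ of sensitivity $1$, it is $(\eps,\delta)$-differentially private and returns some $t\in Y$. If $Q(S,\cdot)$ is quasi-concave and $\max_{Y}Q(S,\cdot)\ge\Delta$, then $Q(S,t)\ge\Delta/2$ with probability at least $1-\beta$.
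\end{theorem}

\subsection{Selecting from a stable list}

The next lemma is a variant of well-known selection mechanisms; see, e.g., \cite{BNS13,BDRS18}.

\begin{lemma}\label{lem:select}
Suppose that each database $S$ is assigned a set $\cL(S)$ of size at most $\mu$, and put $s=\lceil\frac4\eps\log\frac{4\mu}{\eps\delta}\rceil+1$. Suppose that for every $S$, some element belongs to $\cL(S')$ for all $S'$ within distance $s$ of $S$. Then there is an $(\eps,\delta)$-differentially private algorithm that always returns an element of $\cL(S)$.
\end{lemma}
\begin{proof}
Let $\rho_S(y)$ be the distance from $S$ to the nearest database whose list omits $y$, truncated at $s$. It has sensitivity $1$. Return $y\in\cL(S)$ with probability $e^{\eps\rho_S(y)/4}/\Sigma_S$, where $\Sigma_S\ge e^{\eps s/4}$ is the normalizing sum. Let $S,S'$ be at distance $1$. Elements of $\cL(S)\setminus\cL(S')$ have $\rho_S\le1$, so their total probability is at most $\eps\delta/4$. The same holds with $S$ and $S'$ exchanged. Hence $(1-\eps/4)\Sigma_{S'}\le e^{\eps/4}\Sigma_S$, so $\Sigma_{S'}\le e^{3\eps/4}\Sigma_S$. Thus a common element is at most $e^{\eps}$ times more likely under $S$ than under $S'$.
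\end{proof}

\subsection{Tukey depth and pivots}

The \emph{Tukey depth} of a point is the least number of entries of $S$ whose removal leaves the point outside the convex hull of the rest. It has sensitivity $1$.

For a $D\times D$ matrix $M$ let $M_{[j]}$ be its leading $j\times j$ block, and for a vector $a$ let $a_{[j]}$ consist of its first $j$ coordinates. We write $\preceq$ for the positive semidefinite order. Two matrices \emph{agree within a factor $C$} if $M/C\preceq M'\preceq CM$. The $j$-th \emph{pivot} of $M\succ0$ is
\[
\pi_j(M)=\min\{f^TMf \mid f_j=1,\ f_{j+1}=\cdots=f_D=0\}=\det M_{[j]}/\det M_{[j-1]} .
\]
It is continuous, monotone and homogeneous in $M$. If $M=LL^T$ with $L$ lower triangular, then $\pi_j(M)=L_{jj}^2$.

\begin{lemma}\label{lem:pivot}
Let $0\prec B\preceq M$ and $M_{[j-1]}\preceq C B_{[j-1]}$, and let $f$ attain $\pi_j(B)$. Then $\pi_j(M)\le f^TMf\le(1+4C)\pi_j(M)$.
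\end{lemma}
\begin{proof}
Let $g$ attain $\pi_j(M)$. The vector $v=f-g$ is supported on the first $j-1$ coordinates, and $v^TBv\le2f^TBf+2g^TBg\le4\pi_j(M)$. So $v^TMv\le4C\pi_j(M)$. The optimality of $g$ gives $g^TMv=0$, so $f^TMf=\pi_j(M)+v^TMv$.
\end{proof}

\section{Finding a point in the convex hull}\label{sec:hull}

We construct lists that satisfy Lemma~\ref{lem:select} and contain only deep points. Put
\[
K=\left\lfloor\frac{n}{2(d+1)}\right\rfloor,\qquad \Lambda=c_0n^3,\qquad N=\Lambda+2(d+1)\log\big(3n(d+1)X^2\big),
\]
where $c_0$ is a sufficiently large absolute constant. Let $s$ be the radius in Lemma~\ref{lem:select}, and let $m=O(2^{\log^*N})$ be the integer in Lemma~\ref{lem:scale} below. We assume that
\begin{equation}\label{eq:K}
K\ge16m(s+1),
\end{equation}
and check at the end that this holds for $n$ as in Theorem~\ref{thm:hull}. We fix a database $S$. Everything that we construct from $S$ before Section~\ref{sec:list} serves only to exhibit a stable candidate, and need not be private.

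\subsection{Handling degeneracies}\label{sec:deg}

Replace each input point $p_i$ by the vector $a_i=(Xp_i,X)\in\Z^{d+1}$. A nonzero vector in the cone spanned by some of the $a_i$ becomes, after division by its last coordinate, a point in the convex hull of the corresponding $p_i$.

Among the nonzero subspaces $V$ that contain at least $2K\dim V$ of the vectors (the whole space is one), choose one of minimum dimension $D$. Let $I$ be the set of indices of the vectors in $V$. A proper subspace $W\subset V$ contains at most $2K\dim W$ of them, so at least $2K(D-\dim W)$ of them lie outside $W$. By Edmonds' base packing theorem~\cite{Edmonds65}, this condition implies that $I$ contains $2K$ disjoint bases of $V$.

Identify $V$ with $\reals^D$ by projecting onto the lexicographically first $D$ coordinates on which the projection is injective. From now on $a_i\in\Z^D$ for $i\in I$, and $A_i=a_ia_i^T$.

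\begin{lemma}\label{lem:start}
There is $w^0\in[0,1]^I$ such that $B_0=\sum_iw_i^0A_i$ satisfies $w^0_iA_i\preceq B_0/K$ for all $i$, and all eigenvalues of $B_0$ are at least $(nDX^2)^{-2D}$.
\end{lemma}
\begin{proof}
We give positive weight only to the union of the $2K$ bases. Over vectors $\sigma\le0$ indexed by this union, minimize Barthe's potential~\cite{Barthe98}
\[
\psi(\sigma)=\log\det\Big(\sum_ie^{\sigma_i}A_i\Big)-\frac1K\sum_i\sigma_i .
\]
Each basis has a nonzero integer determinant. Averaging over the bases shows that the first term is at least $-\|\sigma\|_1/(2K)$. So $\psi(\sigma)\ge\|\sigma\|_1/(2K)$, and a minimizer $\sigma$ exists. Put $w_i^0=e^{\sigma_i}$. The first-order conditions give $w_i^0a_i^TB_0^{-1}a_i\le1/K$, which is the first claim. Since $\psi(\sigma)\le\psi(0)\le D\log(nDX^2)$, we get $\det B_0\ge(nDX^2)^{-D}$. All eigenvalues are at most $nDX^2$, and the second claim follows.
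\end{proof}

\subsection{States and profiles}

\begin{definition}
Fix a family of vectors in $\reals^D$ and a \emph{background} matrix $F\succeq0$. A \emph{state over $F$} is a pair $(w,P)$ of weights $w_i\in[0,1]$ and a \emph{push} $P\succeq0$, such that its \emph{matrix} $M=F+P+\sum_iw_iA_i$ is positive definite and $w_iA_i\preceq M/K$ for all $i$. Its \emph{cost} is $\tr(M^{-1}P)$. For a $j\times j$ matrix $E\succ0$, the state is \emph{$E$-capped} if $w_i(A_i)_{[j]}\preceq E$ for all $i$. (For $j=0$ this is no restriction.)
\end{definition}

The condition on $w_i$ says that the leverage score $w_ia_i^TM^{-1}a_i$ is at most $1/K$. A state of cost $\kappa$ has $P\preceq\kappa M$. We will use three immediate facts.
\begin{itemize}
\item A state remains a state, of no larger cost, if the background is increased.
\item Multiplying $F$, $w$ and $P$ by $\tau\in(0,1]$ gives a state of the same cost.
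\item We may delete $r$ vectors from the family and move their terms $w_iA_i$ into $P$. This keeps $M$ and adds at most $r/K$ to the cost.
\end{itemize}

\begin{lemma}[Merging]\label{lem:merge}
Let $(w,P)$ be a state over $F$ with matrix $M$ and cost $\kappa$. Let $(w',P')$ be a state over $F'$ with matrix $M'$ and cost $\kappa'$. Assume that $F'\preceq CM$, and let $0<\tau\le1$. Then
$\big(\max(w,\tau w'),\ P+\tau P'+\tau F'\big)$
is a state over $F$. Its matrix dominates both $M$ and $\tau M'$, and its cost is at most $\kappa+\kappa'+\tau CD$.
\end{lemma}
\begin{proof}
The two dominations hold term by term, and they imply the condition on each weight. They also show that the three parts of the push cost at most $\kappa$, $\kappa'$ and $\tau\tr(M^{-1}F')\le\tau CD$.
\end{proof}

Given a family of vectors, a background $F$, and a cap $E$ of size $j-1$, the \emph{$j$-th profile} is the nondecreasing function
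\[
g(\kappa)=\sup\{\log\pi_j(M)\mid M\text{ is the matrix of an $E$-capped state over $F$ of cost at most }\kappa\}.
\]
It measures how far the $j$-th scale can be pushed at a given cost, while the earlier scales are held in place.

\subsection{Naming a scale}

The profiles of nearby databases will interleave. The next lemma extracts from a profile a number that can be found from any profile that interleaves with it. It is a list version of the recursion on scales in~\cite{BNS13}.

\begin{lemma}\label{lem:scale}
For $N\ge\Lambda\ge1$ there are an integer $m=O(2^{\log^*N})$ and a map $\cT$ from sequences $e=(e_1,\ldots,e_m)$ to sets of at most $\Lambda\cdot2^{O(\log^*N+1)}$ integers, with the following property. For all $-N\le x_0\le\cdots\le x_m\le N$ there is an integer $t$, within distance $1$ of $[x_0,x_m]$, such that $t\in\cT(e)$ whenever
\begin{equation}\label{eq:inter}
x_{k-1}-\Lambda\le e_k\le x_k+\Lambda\qquad\text{for }k=1,\ldots,m .
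\end{equation}
\end{lemma}
\begin{proof}
If $N\le100$, take $m=1$ and list all integers in $[-101,101]$. Otherwise let $m'$ and $\cT'$ be given by the lemma for $N'=\log_2(6N)$ and $\Lambda'=1$, and put $h=m'+1$ and $m=2h$. Let $r_i=x_{h+i}-x_{h-i}$. By (\ref{eq:inter}), the number $e_{h+i}-e_{h-i+1}$ lies in $[r_{i-1}-2\Lambda,r_i+2\Lambda]$. Hence the sequences
\[
x'_{i-1}=\log_2(r_i+4\Lambda)\quad(1\le i\le h),\qquad e'_{i-1}=\log_2(e_{h+i}-e_{h-i+1}+4\Lambda)\quad(2\le i\le h)
\]
satisfy (\ref{eq:inter}) with $\Lambda'=1$. By induction there is an integer $\sigma\in\cT'(e')$, depending only on the $x_k$, with $(r_1+4\Lambda)/2\le2^\sigma\le2(r_h+4\Lambda)$. Note that $|e_h-x_h|\le r_1+\Lambda\le2^{\sigma+1}$.

If $2^\sigma\le16\Lambda$, take $t=\lfloor x_h\rfloor$, which is within $33\Lambda$ of $e_h$. Otherwise $x_m-x_0=r_h\ge2^{\sigma-2}$. Then $[x_0,x_m]$ contains a multiple $t$ of $2^{\sigma-2}$ within $2^{\sigma-2}$ of $x_h$, and so within $9\cdot2^{\sigma-2}$ of $e_h$.

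Accordingly, let $\cT(e)$ consist of the integers within $33\Lambda$ of $e_h$ and, for each $\sigma\ge2$ in $\cT'(e')$, the at most $19$ multiples of $2^{\sigma-2}$ within $9\cdot2^{\sigma-2}$ of $e_h$. If $e$ is not finite or $e'$ is undefined, let $\cT(e)$ be empty. The recursion has depth $\log^*N+O(1)$, which gives both bounds.
\end{proof}

\subsection{Fixing the scales}\label{sec:fix}

Starting from Lemma~\ref{lem:start}, we construct weights $w^0\le w^1\le\cdots\le w^D$ in $[0,1]^I$. Write $B_j=\sum_iw^j_iA_i$ and $E_j=(B_j)_{[j]}$.

Suppose that $w^{j-1}$ has been constructed. Let $g_j$ be the $j$-th profile of the family $I$, with background $B_{j-1}$ and cap $E_{j-1}$, and put
\begin{equation}\label{eq:x}
x_k=g_j\big(2k(s+1)/K\big),\qquad k=0,\ldots,m .
\end{equation}
By (\ref{eq:K}), all the costs here are at most $1/8$. The corresponding sets of states are compact and contain $(0,0)$, so the suprema are attained. Their matrices lie between $B_0$ and $3\sum_iA_i$, so $|x_k|\le N$. Let $t_j$ be the integer that Lemma~\ref{lem:scale} assigns to this sequence.

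The following lemma is the core of the proof. It moves the $j$-th scale close to $t_j$, and supplies a large set $Y_j$ of \emph{leaders}, any one of which can reproduce the move.

\begin{lemma}\label{lem:main}
For $j=1,\ldots,D$ one can choose $w^j$, a set $Y_j\subseteq I$ that is either empty or of size at least $K/4$, and matrices $Q_{j,y}=q_{j,y}A_y$ for $y\in Y_j$, such that the following hold.
\begin{enumerate}
\item[(a)] $w_i^jA_i\preceq2B_j/K$ for all $i$.
\item[(b)] $(B_j)_{[j-1]}\preceq nE_{j-1}$.
\item[(c)] $|t_j-\log\pi_j(B_j)|=O(n\log n)$.
\item[(d)] For $y\in Y_j$ we have $Q_{j,y}\preceq4B_j$ and $n^{-O(n)}\le q_{j,y}\,(a_y)_{[j]}^TE_j^{-1}(a_y)_{[j]}\le4$.
\item[(e)] Choose any $y_l$ from each nonempty $Y_l$ with $l\le j$, and let $F=\sum_lQ_{l,y_l}$. Then there is a state over $F$ whose weights are at most $w^j$, whose cost is at most $j/(2DK)$, and whose matrix dominates $B_j/C_j$. Here $C_0=1$ and $C_j=n^{O(n)}C_{j-1}$.
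\end{enumerate}
\end{lemma}
\begin{proof}
Properties (a) and (e) hold for $j=0$, the latter with the state $(w^0,0)$. Let $j\ge1$, and write $B=B_{j-1}$ and $\Gamma=4n$. Let $f$ attain $\pi_j(B)$, and let $\log\theta$ be the point of $[x_0,x_m]$ nearest to $t_j$.

\paragraph*{Reaching the scale.}
Take a state that attains $x_m$, and multiply its weights and its push by $\tau\in[0,1]$, keeping the background. This gives $E_{j-1}$-capped states over $B$ of cost at most $1/8$. Their $j$-th pivots vary continuously from $\pi_j(B)\le\theta$ to $e^{x_m}\ge\theta$. So one of them, $(w^*,P)$ with matrix $M^*$, has $\pi_j(M^*)=\theta$. The cap and the cost give $M^*_{[j-1]}\preceq\frac87(n+1)E_{j-1}\preceq2nE_{j-1}$. By Lemma~\ref{lem:pivot},
\begin{equation}\label{eq:fM}
\theta\le f^TM^*f\le9n\theta .
\end{equation}
If $\theta\le4\Gamma^n\pi_j(B)$, take $w^j=w^{j-1}$ and $Y_j=\emptyset$; then (a)--(e) are immediate. From now on assume that $f^TBf<\Gamma^{-n}\theta/4$.

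\paragraph*{Replacing the push by one vector.}
Let $J_r=\{y\in I\mid w^*_y(f\cdot a_y)^2\ge\Gamma^{-r}\theta\}$. The background and the push account for less than half of $f^TM^*f$, so $J_1\ne\emptyset$. The sets $J_r$ increase with $r$, so $J_r=J_{r+1}$ for some $1\le r\le n$. Fix this $r$, and for $y\in J_r$ put
\[
Q_y=\frac{\Gamma^{-r}\theta}{(f\cdot a_y)^2}A_y\ \preceq\ w^*_yA_y .
\]
Consider the weights $w\le w^*$ for which $(w,0)$ is a state over $B+Q_y$. They form a nonempty compact set that is closed under coordinatewise maximum. Let $w^y$ be its greatest element and $M^y$ the corresponding matrix. We claim that
\begin{equation}\label{eq:cheap}
Q_y\preceq M^y/4 .
\end{equation}
Put $M^+=M^*+Q_y\succeq M^y$. By maximality, for each $i$ either $w_i^y=w_i^*$ or $w^y_ia_i^T(M^y)^{-1}a_i=1/K$. In both cases
\[
w_i^ya_i^T(M^y)^{-1}a_i\ \ge\ w_i^*a_i^T(M^+)^{-1}a_i .
\]
Also $\tr((M^y)^{-1}B)\ge\tr((M^+)^{-1}B)$. Expand both sides of $\tr((M^y)^{-1}M^y)=\tr((M^+)^{-1}M^+)$ and subtract these inequalities. What remains is
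\[
\tr\big((M^y)^{-1}Q_y\big)\le\tr\big((M^+)^{-1}(P+Q_y)\big)\le\frac18+\frac1K\le\frac14 ,
\]
which implies (\ref{eq:cheap}).

\paragraph*{The leaders.}
Let $\varphi=f^TM^yf\ge\Gamma^{-r}\theta$. The matrices $B$ and $Q_y$ contribute at most $\varphi/4$ each to this value, so $\sum_iw_i^y(f\cdot a_i)^2\ge\varphi/2$. Each term of this sum is at most $\varphi/K$, and the terms smaller than $\varphi/\Gamma$ add up to at most $\varphi/4$. Hence at least $K/4$ indices $i$ satisfy
\[
w_i^y(f\cdot a_i)^2\ge\varphi/\Gamma\ge\Gamma^{-r-1}\theta .
\]
Each such $i$ lies in $J_{r+1}=J_r$ and satisfies $Q_i\preceq\Gamma w_i^yA_i\preceq\Gamma M^y$. Draw an arc from $y$ to each such $i$, allowing loops. In the resulting directed graph on $J_r$, let $Y_j$ be a strongly connected component with no outgoing arcs. Then $|Y_j|\ge K/4$. Put $Q_{j,y}=Q_y$ and
\[
w^j=\max\Big(w^{j-1},\ \tfrac12\max_{y\in Y_j}w^y\Big).
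\]

For $y\in Y_j$, (\ref{eq:cheap}) gives $\frac34M^y\preceq B+\sum_iw_i^yA_i\preceq3B_j$, that is, $M^y\preceq4B_j$. Thus $\frac12w_i^yA_i\preceq2B_j/K$. The old weights still satisfy their bound because $B_j\succeq B$, so (a) holds. Next, $B_j\preceq B+\frac12\sum_iw_i^*A_i\preceq M^*$, and the cap on $w^*$ gives (b).

We have $\pi_j(B_j)\le\theta$ and $f^TB_jf\ge\frac14f^TM^yf\ge\Gamma^{-n}\theta/4$. With (b) and Lemma~\ref{lem:pivot} this gives (c). The upper bounds in (d) follow from $Q_y\preceq M^y\preceq4B_j$. By the Cauchy--Schwarz inequality and (\ref{eq:fM}), the quantity in (d) is at least $f^TQ_yf/f^TB_jf\ge\Gamma^{-n}/(9n)$.

\paragraph*{Reproducing the move.}
To prove (e), take the state for $j-1$ and add $Q_{y_j}$ to its background. Its matrix now dominates $(B+Q_{y_j})/(C_{j-1}+1)$. So we may merge it with the state $(w^{y_j},0)$ over $B+Q_{y_j}$. Then traverse $Y_j$ along arcs, starting from $y_j$. If the current matrix dominates $M^y/C'$ and there is an arc from $y$ to $i$, then it dominates $(B+Q_i)/((1+\Gamma)C')$, and we merge with $(w^i,0)$. We do this once for each $i\in Y_j$.

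In each application of Lemma~\ref{lem:merge}, with its constant $C\ge1$, take $\tau=1/(2nD^2KC)$. There are at most $n$ merges. Each adds at most $1/(2nDK)$ to the cost and loses a further factor $n^{O(1)}$ in the domination. Since $\tau\le1/2$, the weights stay below $w^j$. The final matrix dominates $M^i/(n^{O(n)}C_{j-1})$ for every $i\in Y_j$, and $B_j\preceq\sum_{i\in Y_j}M^i$. This proves (e).
\end{proof}

Now let $S'$ be within distance $s$ of $S$, and call an index \emph{unchanged} if $S$ and $S'$ agree there. Since $K/4>s$, every nonempty $Y_l$ contains an unchanged index. The next lemma shows that such leaders let us recover $t_j$ from $S'$.

\begin{lemma}\label{lem:compare}
Choose $y_l$ from each nonempty $Y_l$ with $l<j$. Let $F'$ agree with $F=\sum_lQ_{l,y_l}$ within a factor $e$, and let $E'$ agree with $E_{j-1}$ within a factor $R=n^{O(n)}$. Let $g'$ be the $j$-th profile of the vectors of $S'$ that lie in $V$, with background $F'$ and cap $E'$. Put $e_k=g'\big((2k-1)(s+1)/K\big)$ for $k=1,\ldots,m$. Then $t_j\in\cT(e_1,\ldots,e_m)$.
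\end{lemma}
\begin{proof}
Let $\kappa_0=(s+1)/K$. We show that $g'(\kappa+\kappa_0)\ge g_j(\kappa)-\Lambda$ and $g_j(\kappa+\kappa_0)\ge g'(\kappa)-\Lambda$. These inequalities give (\ref{eq:inter}) for the sequence (\ref{eq:x}).

For the first, take the state of Lemma~\ref{lem:main}(e) for $j-1$. It is $E_{j-1}$-capped, because its weights are at most $w^{j-1}$. Multiply it by $1/(eR)$ and increase its background to $F'$. This is an $E'$-capped state of cost at most $1/(2K)$, and its matrix dominates $B_{j-1}/C$ for $C=eRC_{j-1}=n^{O(n^2)}$. Merge it with any state counted in $g_j(\kappa)$, using $\tau=1/(2KDC)$. The result is still $E'$-capped. Finally, move the changed vectors of $S$ into the push, and give weight $0$ to the new vectors of $S'$. The cost is at most $\kappa+\kappa_0$, and the pivot has lost at most a factor $1/\tau\le e^{\Lambda}$.

For the second, take any state counted in $g'(\kappa)$, move its new vectors into the push, and multiply it by $1/(4eDR)$. It is now $E_{j-1}$-capped. By (d) we have $F'\preceq4eDB_{j-1}$, so we may increase its background to $B_{j-1}$.
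\end{proof}

\subsection{The list}\label{sec:list}

\paragraph*{A deep point.}
Write $B_D=LL^T$ with $L$ lower triangular. Let $h_j$ be the largest power of two (with any integer exponent) that does not exceed $L_{jj}/D$. Let $v_i=\sqrt{w_i^D}\,a_i$. Choosing $\xi_1,\ldots,\xi_D\in[-\frac1{2D},\frac1{2D}]$ in this order, we can ensure that the $j$-th coordinate of
\[
y^*=\sum_{i\in I}v_i+L\xi
\]
is a multiple of $h_j$, for every $j$.

\begin{lemma}\label{lem:deep}
The vector $y^*$ represents a point of Tukey depth greater than $K/8$ in $S$. Moreover, $(y^*)^TB_D^{-1}y^*\le n^2$.
\end{lemma}
\begin{proof}
The vectors $u_i=L^{-1}v_i$ satisfy $\sum_iu_iu_i^T={\rm Id}$ and, by (a), $\|u_i\|\le\sqrt{2/K}$. This gives the second claim. Remove any set of at most $K/8$ indices. Let $\zeta$ be a unit vector with $\zeta\cdot u_i\ge0$ for all the remaining $i$. The remaining indices have $\sum(\zeta\cdot u_i)^2\ge3/4$, and hence $\sum\zeta\cdot u_i\ge\frac34\sqrt{K/2}$. The removed indices contribute at least $-\frac14\sqrt{K/2}$. So $\zeta\cdot L^{-1}y^*\ge\frac12\sqrt{K/2}-\|\xi\|>0$. By Farkas' lemma, $y^*$ lies in the cone of the remaining vectors. This cone is pointed, so some such $\zeta$ exists, and $y^*\neq0$.
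\end{proof}

\paragraph*{Generating candidates.}
For an arbitrary database $S'$, run the following procedure with all possible guesses. Abandon any branch in which a quantity is undefined.
\begin{enumerate}
\item Guess $D\le d+1$ and indices $z_1,\ldots,z_D$ of linearly independent vectors of $S'$. Identify their span $V$ with $\reals^D$ as in Section~\ref{sec:deg}. Let $p_j$ be the ratio between the $j$-th and the $(j-1)$-st leading principal minors of the matrix with columns $a_{z_1},\ldots,a_{z_D}$. Set $F'=0$.
\item For $j=1,\ldots,D$:
\begin{enumerate}
\item Compute $e_1,\ldots,e_m$ as in Lemma~\ref{lem:compare}, with background $F'$ and cap $E'_{j-1}$ (no cap for $j=1$). Guess $t\in\cT(e_1,\ldots,e_m)$.
\item Guess an integer $o\in[-\Lambda,\Lambda]$. Put $\omega_j=e^{t+o}/p_j^2$ and $E'_j=\big(\sum_{l\le j}\omega_lA_{z_l}\big)_{[j]}$.
\item Either leave $F'$ as it is, or guess an index $y$ with $a_y\in V$ and an integer $o'\in[-\Lambda,\Lambda]$, and add $e^{o'}A_y\big/\big((a_y)_{[j]}^T(E'_j)^{-1}(a_y)_{[j]}\big)$ to $F'$.
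\end{enumerate}
\item Put $H=E'_D$. Guess powers of two $h_j'$ with $\frac1{4n}\le h'_j/\sqrt{\pi_j(H)}\le3n$. Generate all $u\in\prod_jh'_j\Z$ with $u^TH^{-1}u\le6n^4$.
\end{enumerate}
Lift each generated vector to $V\subseteq\reals^{d+1}$ and divide it by its last coordinate. Let $\cL(S')$ consist of the resulting points whose Tukey depth in $S'$ is at least $K/16$.

In step 3, once $u_1,\ldots,u_{j-1}$ are fixed, $u_j$ lies in an interval of length $O(n^2\sqrt{\pi_j(H)})$, so it has $O(n^3)$ possible values. Also $\log^*N\le\log^*X+\log^*n+O(1)$. Hence all the lists have size at most $\mu$, where
\begin{equation}\label{eq:mu}
\log\mu=O\big(d(\log n+\log^*X)\big).
\end{equation}

\begin{lemma}\label{lem:stable}
The point represented by $y^*$ belongs to $\cL(S')$ for every $S'$ within distance $s$ of $S$.
\end{lemma}
\begin{proof}
Its depth in $S'$ is at least $K/8-s\ge K/16$. It remains to find guesses that generate $y^*$.

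By (a), the unchanged indices in $I$ satisfy $\sum v_iv_i^T\succeq B_D/2$. Among their vectors $v_i$ choose a basis of maximum volume, and let $Z$ be the matrix with these columns. By Cramer's rule, every unchanged $v_i$ has coefficients in $[-1,1]$ in this basis. Therefore
\begin{equation}\label{eq:Z}
ZZ^T\preceq B_D\preceq2nD\,ZZ^T .
\end{equation}
Order the columns by Gaussian elimination with column pivoting. Then $Z=\hat LU$, where $\hat L$ is lower triangular and $U$ is upper triangular with unit diagonal and entries in $[-1,1]$. Let $z_1,\ldots,z_D$ be the indices in this order. Then $\hat L_{jj}^2=w^D_{z_j}p_j^2$.

All singular values of $U_{[j]}$, and of the first $j$ rows of $U$, lie between $2^{-O(D)}$ and $D$. So the matrices $(ZZ^T)_{[j]}$, $\hat L_{[j]}\hat L_{[j]}^T$ and $Z_{[j]}Z_{[j]}^T$ agree within a factor $2^{O(D)}$. By (b), $E_j\preceq(B_D)_{[j]}\preceq n^DE_j$. Together with (\ref{eq:Z}), this shows that $E_j$, $\hat L_{[j]}\hat L_{[j]}^T$ and $Z_{[j]}Z_{[j]}^T$ agree within a factor $n^{O(n)}$. Comparing $j$-th pivots and using (c), we get
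\begin{equation}\label{eq:off}
\big|\log(w^D_{z_j}p_j^2)-t_j\big|=O(n\log n).
\end{equation}

We now argue by induction on $j$. Assume that $E'_{j-1}$ and $F'$ are as in Lemma~\ref{lem:compare}. Then $t_j$ is an available guess in step 2(a). By (\ref{eq:off}), some guess $o$ makes $\omega_j$ agree with $w^D_{z_j}$ within a factor $e$. Then $E'_j$ agrees with $Z_{[j]}Z_{[j]}^T$ within a factor $e$, and so with $E_j$ within a factor $n^{O(n)}$. If $Y_j\ne\emptyset$, guess an unchanged $y\in Y_j$. By (d), some guess $o'$ makes the term added to $F'$ agree with $Q_{j,y}$ within a factor $e$. This completes the induction step. The errors do not accumulate, since the integers $o$ and $o'$ correct each weight separately.

At the end $H$ agrees with $ZZ^T$ within a factor $e$, so $H/e\preceq B_D\preceq6n^2H$ by (\ref{eq:Z}). Hence $h'_j=h_j$ is an available guess, and $(y^*)^TH^{-1}y^*\le6n^4$ by Lemma~\ref{lem:deep}.
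\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
By (\ref{eq:mu}), $s=O\big(\eps^{-1}(d\log n+d\log^*X+\log\frac1{\eps\delta})\big)$. Also $m=O(2^{\log^*X}\log n)$. So (\ref{eq:K}) holds once $n\ge\tO(d^2/\eps)\cdot2^{O(\log^*X)}$. Lemma~\ref{lem:stable} holds for every $S$, so Lemma~\ref{lem:select} applies. The output lies in $\cL(S)$, and therefore has depth at least $K/16=\Omega(n/d)$.
\end{proof}

\section{Linear feasibility and halfspaces}\label{sec:lp}

By Cramer's rule, a feasible system has a solution in the box $[-(dX)^d,(dX)^d]^d$, and we work inside this box. We use the parameters
\[
b=\lceil d^{1/4}\rceil,\qquad k=\lceil d/b\rceil,\qquad L=\lceil\log(1/\delta)\rceil,\qquad\gamma=\frac L{L+1},\qquad q=\frac{\eps}{400L}.
\]

\subsection{Fixing coordinates in blocks}

Keep each input constraint independently with probability $q$, and call the resulting sample $T$. The \emph{inner algorithm} starts with $W=T$ and performs $k$ rounds. At the start of a round, the first $j$ coordinates of the output have been fixed. Let $F$ be the set of points of the box that have these coordinates. A round has two steps.

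\paragraph*{Pruning.}
A \emph{pattern} is the set of all constraints of $W$ that are satisfied by some point $z\in F$. Choose one of the distinct patterns $W'$, with probability proportional to $\gamma^{|W\setminus W'|}$, and set $W:=W'$. Discarded constraints never return. Now some point of $F$ satisfies all of $W$.

\paragraph*{Fixing a block.}
For integers $\ell\ge0$ let
\[
C_\ell(W)=\conv\{z\in F\mid z\text{ violates at most $\ell$ constraints of }W\}.
\]
These are the convexified level sets of~\cite{KMST20}, taken inside $F$. For $i=1,\ldots,\min(b,d-j)$ we fix coordinate $j+i$ as follows. Intersect $C_\ell(W)$ with the hyperplanes given by the $i-1$ values already chosen in this block, and let $I_\ell(W)$ be the projection of the intersection onto coordinate $j+i$. These sets are nested compact intervals, possibly empty, and $I_{|W|}(W)$ is the whole range. Put
\[
Q(W,t)=\max\big\{0,\ i\Delta-\min\{\ell\mid t\in I_\ell(W)\}\big\}.
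\]
This function is quasi-concave in $t$. Adding or removing a constraint $x$ changes it by at most $1$, because $C_\ell(W+x)\subseteq C_\ell(W)\subseteq C_{\ell+1}(W+x)$. (Formally, an absent entry is the trivial constraint $0\cdot z\ge0$.)

Let $Y$ be the set of left endpoints of the nonempty intervals $I_\ell(W)$, over all possible $W$ and $\ell$. It depends only on the coordinates already chosen. There are $g=(2X+1)^{d+1}$ possible constraints, and $C_\ell(W)$ is determined by a family of sets of constraints. So $|Y|\le2^{2^g}$, and $\log^*|Y|\le\log^*X+\log^*d+O(1)$.

We choose the coordinate by running {\sc RecConcave} on $Y$ and $Q$, with privacy parameters $\eps_1=1/(4\sqrt{d\log(2/\delta)})$ and $\delta_1=\delta/(2d)$, and failure probability $\beta/(3d)$. The number $\Delta$ in the definition of $Q$ is the bound of Theorem~\ref{thm:rec} for these parameters, rounded up to an integer. Thus $\Delta=\tO(\sqrt d)\cdot2^{O(\log^*X)}$. By advanced composition, $d$ such calls together are $(1,\delta)$-differentially private.

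\subsection{Privacy analysis}

The point of the next lemma is that its bound does not depend on the number of pruning steps.

\begin{lemma}\label{lem:inner}
Let $A$ be the inner algorithm. For every $T$, feasible or not, every additional constraint $x$, and every event ${\cal E}$,
\[
\Pr[A(T+x)\in{\cal E}]\le300L\cdot\Pr[A(T)\in{\cal E}]+112L\delta .
\]
\end{lemma}
\begin{proof}
A \emph{transcript} records the chosen coordinates, the successive sets $W\setminus\{x\}$, and the round, if any, in which $x$ is discarded. Let $P$ be the distribution of the transcript on input $T+x$.

Consider a pruning step at whose start $x$ is still present. Let $\pi$ be the distribution of the pattern $W'$ that this step would have without $x$. Let $\chi^+(W')\in\{0,1\}$ indicate that some point of $F$ with pattern $W'$ satisfies $x$. Let $\chi^-(W')$ indicate that some such point violates $x$. Then $\chi^++\chi^-\ge1$ on every pattern, and under $P$ the outcomes of the step have probabilities
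\[
(W',\,x\text{ kept}):\ \frac{\pi(W')\chi^+(W')}{r},\qquad\qquad(W',\,x\text{ discarded}):\ \frac{\gamma\,\pi(W')\chi^-(W')}{r},
\]
where $r={\bf E}_\pi[\chi^++\gamma\chi^-]\ge\gamma$. Let $\eta=\gamma{\bf E}_\pi[\chi^-]/r$ be the probability of discarding $x$. We have $r\ge1-(1-\gamma){\bf E}_\pi[\chi^-]=1-\eta r/L$, and so
\begin{equation}\label{eq:r}
1/r\le1+\eta/L .
\end{equation}

Call a transcript \emph{good} if, over the pruning steps that $x$ survives, (i) the values $\eta$ sum to less than $L$, and (ii) fewer than $3L$ of the chosen patterns have $\chi^-=1$. The process $\exp(\sum\eta)\cdot{\bf 1}[x\text{ is present}]$ is a nonnegative supermartingale, since $e^\eta(1-\eta)\le1$. So (i) fails with probability at most $e^{-L}\le\delta$. Given a chosen pattern with $\chi^-=1$, the constraint $x$ survives with probability at most $1/(1+\gamma)\le2/3$. So (ii) fails with probability at most $(2/3)^{3L}\le\delta$.

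Define a hybrid process $P_1$. It fixes blocks exactly as $P$ does, using $x$ while it is present. When pruning, it draws $W'$ from $\pi$, and if $x$ is present and $\chi^-(W')=1$ it discards $x$ with probability $1/(2L)$. We compare the probabilities of a transcript under $P$ and $P_1$. They differ only in pruning steps at whose start $x$ is present. By (\ref{eq:r}), a step that $x$ survives contributes a ratio of at most
\[
\frac{1+\eta/L}{1-\chi^-(W')/(2L)}\le\exp\Big(\frac{\eta+\chi^-(W')}{L}\Big).
\]
The step that discards $x$ contributes $2L\gamma/r\le2L$. So on good transcripts $P\le2e^4L\cdot P_1$, and hence $P({\cal E})\le2e^4L\,P_1({\cal E})+2\delta$.

Finally, let $P_2$ prune exactly as $P_1$ does, but omit $x$ from all calls to {\sc RecConcave}. The processes $P_1$ and $P_2$ differ only in $d$ adaptively chosen calls, each on equal or neighboring inputs. So $P_1({\cal E})\le eP_2({\cal E})+\delta$. Under $P_2$ the coordinates are distributed as $A(T)$. The lemma follows, since $2e^5\le300$ and $2e^4+2\le112$.
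\end{proof}

Let $\hat A$ be the full algorithm, including the sampling. Consider two databases $S_0+x$ and $S_0+x'$. Conditioning on whether the extra constraint is sampled, Lemma~\ref{lem:inner} gives
\[
\Pr[\hat A(S_0+x)\in{\cal E}]\le(1+300Lq)\Pr[\hat A(S_0)\in{\cal E}]+112Lq\delta ,
\]
and clearly $\Pr[\hat A(S_0+x')\in{\cal E}]\ge(1-q)\Pr[\hat A(S_0)\in{\cal E}]$. We have $(1+300Lq)/(1-q)\le e^{\eps}$ and $112Lq\le1$. So $\hat A$ is $(\eps,\delta)$-differentially private.

\subsection{Utility analysis}

With probability at least $1-\beta/3$, all $d$ calls to {\sc RecConcave} meet their guarantee. We assume that they do.

\begin{lemma}\label{lem:block}
After a block is fixed, some point that extends all the chosen coordinates violates at most $b(b+1)\Delta$ constraints of $W$.
\end{lemma}
\begin{proof}
Pruning ensures that $C_0(W)\ne\emptyset$. Suppose that $C_{(i-1)\Delta}(W)$ contains a point that agrees with the first $i-1$ chosen coordinates of the block. Then in step $i$ the left endpoint of $I_{(i-1)\Delta}(W)$ lies in $Y$ and has quality at least $\Delta$. The chosen value therefore has positive quality, and lies in $I_{i\Delta}(W)$. By induction, $C_{b\Delta}(W)$ contains a point that agrees with the whole block.

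Project onto the at most $b$ coordinates of the block, and apply Carath\'eodory's theorem there. We obtain at most $b+1$ points of $F$, each violating at most $b\Delta$ constraints, such that a convex combination of them agrees with the block. This combination satisfies every constraint that all of them satisfy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
We have already proved privacy. The points of $\reals^d$ induce at most $(n+1)^d$ patterns on $n$ halfspaces, and $\log(1/\gamma)\ge1/(2L)$. So with probability at least $1-\beta/3$, every pruning step discards at most
\[
\lambda=2L\big(d\log(n+1)+\log(3k/\beta)\big)
\]
more constraints than the best available pattern does. In the first round the best pattern discards none, as the input is feasible. In later rounds it discards at most $b(b+1)\Delta$, by Lemma~\ref{lem:block}. Apply that lemma also to the last block, after which only the output point remains. The output thus violates at most
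\[
k\big(b(b+1)\Delta+\lambda\big)=\tO(d^{7/4})\cdot2^{O(\log^*X)}
\]
constraints of $T$.

It remains to pass from $T$ to the whole input. Apply a Chernoff bound and a union bound over the $(n+1)^d$ patterns. With probability at least $1-\beta/3$, every point that violates $v\ge8q^{-1}(d\log(n+1)+\log(3/\beta))$ input constraints violates at least $qv/2$ constraints of $T$. Since $1/q=\tO(1/\eps)$, the first claim follows.

For learning, use unknowns $(u,u_0)\in\reals^{d+1}$. Turn a positive example $p\in G$ into the constraint $(Xp)\cdot u-u_0\ge0$, and a negative one into $u_0-(Xp)\cdot u\ge1$. A finite realizable sample gives a feasible system, by scaling. The output defines a halfspace that correctly classifies every example whose constraint is satisfied. For $n=\tO(d^{7/4}/(\alpha\eps))\cdot2^{O(\log^*X)}$ its empirical error is at most $\alpha/2$, with probability at least $1-\beta/2$. Halfspaces have VC dimension $d+1$. So for $n=\Omega((d\log\frac1\alpha+\log\frac1\beta)/\alpha)$, with probability at least $1-\beta/2$, every halfspace of empirical error at most $\alpha/2$ has true error at most $\alpha$~\cite{BEHW89}.
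\end{proof}

\section{Conclusions}

Keeping the dependence on the grid at $2^{O(\log^*X)}$, we reduced the exponent of the dimension from $2.5$ to $2$ for the private interior point problem, and from $2.5$ to $7/4$ for privately learning halfspaces.

We do not know whether either exponent can be brought down to $1$. In Section~\ref{sec:hull}, a list of size $e^{\tO(d)}$ must withstand $\tO(d)$ changes, and all of them may fall in the same direction. This forces each of the $d$ directions to be supported by about $d$ points. In Section~\ref{sec:lp}, each pruning step discards $\tO(d)$ constraints, and the calls to {\sc RecConcave} still pay for composition. It also remains open to obtain our bounds in polynomial time, or with $\log^*X$ in place of $2^{O(\log^*X)}$.

\end{document}
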